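\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Remark}{Remark}
\def\Pr{{\mathrm{Pr}}}
\def\E{{\mathrm E}}
\allowdisplaybreaks[1]

\begin{document}

\title{\huge An Elementary Proof of the Scaling Exponent Bound for Polar Codes over Binary-Input Energy-Harvesting Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the theorem of Fong and Tan that save-and-transmit polar codes have scaling exponent at most $4.714$ on every binary-input energy-harvesting (EH) channel. The known proof inherits its constant from a test function that is constructed and verified by computer. We replace that function by the explicit quantity $(ZT)^{5/7}$, where $Z$ is the Bhattacharyya parameter and $T$ is the mean squared posterior bias, and we show by elementary inequalities that one polarization step multiplies its average by at most $0.86305$. The argument applies directly to asymmetric channels and non-uniform inputs. It yields the exponent $4.71$ for the same codes.
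\end{abstract}

\section{Introduction}

\subsection{Energy-Harvesting Channels}
In a binary-input energy-harvesting (EH) channel, sending a $1$ costs one unit of energy and sending a $0$ is free. Energy arrives at random, with mean $P$ per time slot, and is stored in an unlimited battery. The transmitter can spend only what has already arrived. The capacity is
\begin{equation}
\mathrm{C}(q_{Y|X};P)\triangleq\max_{p_X:\,\E[X]=P} I(X;Y), \label{capacity}
\end{equation}
where $q_{Y|X}$ is the channel law~\cite{FTY}. It is achieved by the save-and-transmit strategy of Ozel and Ulukus~\cite{OU}, in which the transmitter charges its battery before sending a codeword.

\subsection{Polar Codes}
Polar codes~\cite{Arikan09} have scaling exponent at most $\mu$ if, at a fixed error probability, their gap to capacity at length $n$ is $O(n^{-1/\mu})$. The usual way to bound $\mu$ is to find a function of the Bhattacharyya parameter whose average contracts at each polarization step. For symmetric channels, this method gave the bounds $6$ in~\cite{HAU} and $5.702$ in~\cite{GB}. Mondelli, Hassani and Urbanke~\cite{MHU} reached $4.714$ with a test function that is generated and checked by computer. Wang, Lin, Vardy and Gabrys~\cite{WLVG} later obtained $4.63$ by a further computation that tracks two consecutive steps.

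Fong and Tan~\cite{FT} proved the bound $4.714$ for EH channels. Their proof combines the estimates of~\cite{MHU}, the codes and the symmetrization argument of Honda and Yamamoto~\cite{HY}, a second-order channel coding converse, and an energy-outage bound from~\cite{FTY}. The later treatment of asymmetric channels in~\cite[Ch.~3]{Wang} also takes the constant $4.714$ from~\cite{MHU}.

\subsection{Main Contribution}
We prove the theorem of~\cite{FT} without using any earlier result on the speed of polarization. The new ingredient is Lemma~\ref{lemContraction}, a one-step inequality for the product $ZT$ of the Bhattacharyya parameter and the mean squared posterior bias. One polar transform squares $Z$ and the other squares $T$. The two remaining updates improve on their erasure-channel values by terms that are cubic in $Z+T-1$, and these terms suffice to make $(ZT)^{5/7}$ contract at the required rate.

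This removes the computer verification: the numerical work that remains is a few comparisons between explicit numbers. It also removes the symmetrization and the converse, because the lemma holds for any bit with side information, and the single quantity $ZT$ detects both nearly deterministic and nearly uniform bits. Apart from textbook facts, the only result we quote in the proof is the standard relation~\eqref{ZH} between $Z$ and entropy. Our constant $4.71$ does not improve on the constant of~\cite{WLVG}.

Several ideas come from earlier work. A companion of $Z$ that is squared by the minus transform, namely the total variation parameter, is used in~\cite{ST,Wang} to study nearly uniform bits. The multiplicativity of moments of the bias is familiar from density evolution~\cite[Ch.~4]{RU}. The passage from a contracting function to a small power of it follows~\cite[Sec.~III-B]{MHU}. The randomized frozen bits are due to~\cite{HY}, and we analyze them with the chain rule for divergence as in~\cite{CB}.

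\subsection{Paper Outline}
Section~\ref{secFormulation} describes the channel and the codes, and states two polarization lemmas and the main theorem. Section~\ref{secProof} deduces the theorem from the lemmas, and Section~\ref{secConclusion} concludes. The lemmas are proved in Appendices~\ref{appA} and~\ref{appB}.

\subsection{Notation}
We write $X^n=(X_1,\ldots,X_n)$ and use $\oplus$ for addition modulo $2$. Entropy, mutual information, the divergence $\mathrm{KL}(\cdot\|\cdot)$ and $\log$ are in base $2$. The total variation distance is $\|p-r\|\triangleq\frac12\sum_x|p(x)-r(x)|$. Constants implied by $O(\cdot)$ do not depend on the blocklength.

\section{Problem Formulation, Preliminaries and Main Result}\label{secFormulation}

\subsection{Binary-Input EH Channel}
The model and the codes are those of~\cite{FT}. The channel $q_{Y|X}$ is memoryless, with input alphabet $\{0,1\}$ and a finite output alphabet. The energy arrivals $E_1,E_2,\ldots$ are i.i.d., non-negative, and independent of the message and the channel noise, with $\E[E_1]=P$ and $\E[E_1^2]<\infty$. Formula~\eqref{capacity} presupposes $P\le1$. The input in slot $i$ may depend on the message and on $E^i$, and for every $i$ the first $i$ inputs must sum to at most $\sum_{\ell=1}^iE_\ell$. The decoder sees only the channel outputs. Error probabilities are averaged over a uniform message.

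\subsection{Polarization of a Bit with Side Information}
Consider a pair $(U,Y)$, where $U$ is a bit and $Y$ takes finitely many values. Let
\begin{equation*}
D\triangleq p_{U|Y}(0|Y)-p_{U|Y}(1|Y),\qquad S\triangleq\sqrt{1-D^2}=2\sqrt{p_{U|Y}(0|Y)\,p_{U|Y}(1|Y)},
\end{equation*}
and define
\begin{equation*}
Z(U|Y)\triangleq\E[S],\qquad T(U|Y)\triangleq\E[D^2],\qquad V(U|Y)\triangleq Z(U|Y)\,T(U|Y).
\end{equation*}
Thus $Z$ is the Bhattacharyya parameter. Omitting the arguments, we have
\begin{equation}
\Delta\triangleq Z+T-1=\E[S(1-S)]\in[0,1/4]. \label{Delta}
\end{equation}
Every such pair satisfies (see \cite[Prop.~2]{Arikan10} and \cite[Lemma~1]{ST})
\begin{equation}
Z(U|Y)^2\le H(U|Y)\le Z(U|Y). \label{ZH}
\end{equation}

Take independent copies $(U_1,Y_1)$ and $(U_2,Y_2)$ of the pair. Its \emph{minus transform} is the bit $U_1\oplus U_2$ with side information $(Y_1,Y_2)$. Its \emph{plus transform} is the bit $U_2$ with side information $(U_1\oplus U_2,Y_1,Y_2)$. We mark their parameters by the superscripts $-$ and $+$. The following lemma is proved in Appendix~\ref{appA}.

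\medskip
\begin{Lemma}\label{lemContraction}
Let $\rho\triangleq0.86305$. Every pair $(U,Y)$ satisfies
\begin{equation}
\frac{(V^+)^{5/7}+(V^-)^{5/7}}{2}\le\rho\,V^{5/7}. \label{contraction}
\end{equation}
In addition,
\begin{equation}
\max\{V^+,V^-\}\le2V,\qquad \min\{V^+,V^-\}\le2V^{3/2}. \label{crude}
\end{equation}
\end{Lemma}
\medskip

Now fix an input distribution $p_X$ and let $n=2^k$. Let $p$ denote the joint distribution under which the pairs $(X_i,Y_i)$ are i.i.d.\ according to $p_Xq_{Y|X}$ and
\begin{equation*}
U^n=X^nG_n,\qquad G_n\triangleq\begin{bmatrix}1&0\\1&1\end{bmatrix}^{\otimes k}=G_n^{-1},
\end{equation*}
over $\mathrm{GF}(2)$. Conditional distributions given events of probability zero are fixed arbitrarily. With all parameters computed under $p$, define the information set
\begin{equation}
\mathcal I\triangleq\left\{i\in\{1,\ldots,n\}:\ Z(U_i|U^{i-1},Y^n)\le n^{-4},\ \ Z(U_i|U^{i-1})\ge1-n^{-4}\right\}. \label{infoSet}
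\end{equation}
Appendix~\ref{appB} derives the size of this set from Lemma~\ref{lemContraction}.

\medskip
\begin{Lemma}\label{lemRate}
Let $\mu\triangleq4.71$. There is a constant $t$ such that for every $p_X$, every $q_{Y|X}$ and every $n=2^k$,
\begin{equation}
\left|\frac{|\mathcal I|}{n}-I(X;Y)\right|\le\frac{t}{n^{1/\mu}}. \label{rate}
\end{equation}
\end{Lemma}

\subsection{Polar Codes and the EH Transmission Strategy}
\begin{Definition}\label{defPolar}
An \emph{$(n,p_X,\mathcal I,\lambda_{\mathcal I^c})$-polar code} is specified by the set~\eqref{infoSet} and by maps $\lambda_i:\{0,1\}^{i-1}\to\{0,1\}$ for $i\notin\mathcal I$. The encoder places the message in the bits $(U_i)_{i\in\mathcal I}$, sets $U_i=\lambda_i(U^{i-1})$ for $i\notin\mathcal I$, and forms the codeword $X^n=U^nG_n$. For $i=1,\ldots,n$, the decoder computes
\begin{equation*}
\hat U_i=\begin{cases}\varphi_i(\hat U^{i-1},Y^n)&\text{if }i\in\mathcal I,\\ \lambda_i(\hat U^{i-1})&\text{if }i\notin\mathcal I,\end{cases}
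\end{equation*}
where $\varphi_i(u^{i-1},y^n)$ is the more likely value under $p_{U_i|U^{i-1},Y^n}(\cdot|u^{i-1},y^n)$, with ties resolved in favor of $0$.
\end{Definition}
\medskip

\begin{Definition}\label{defEH}
A \emph{save-and-transmit $(m,(n,p_X,\mathcal I,\lambda_{\mathcal I^c}))$-EH polar code} has length $m+n$. It sends $0$ in the first $m$ slots. In slot $m+i$, it sends the codeword symbol $X_i$ if the battery holds enough energy, and sends $0$ otherwise. The decoder of Definition~\ref{defPolar} is applied to the last $n$ outputs.
\end{Definition}
\medskip

Such a code meets the EH constraints by construction.

\subsection{Scaling Exponent}
\begin{Definition}\label{defScaling}
For $\varepsilon\in(0,1)$, the \emph{scaling exponent of save-and-transmit polar codes} is
\begin{equation*}
\mu_\varepsilon^{\text{\tiny PC-EH}}\triangleq\liminf_{N\to\infty}\ \inf\frac{-\log N}{\log\left|\mathrm C(q_{Y|X};P)-|\mathcal I|/N\right|},
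\end{equation*}
where the infimum is over the codes of Definition~\ref{defEH} with $m+n=N$ and error probability at most $\varepsilon$. The quotient is read as $0$ when the gap to capacity is $0$.
\end{Definition}
\medskip

The following is \cite[Th.~1]{FT}, with a slightly smaller constant.

\medskip
\begin{Theorem}\label{thmMain}
Every binary-input EH channel satisfies, for all $\varepsilon\in(0,1)$,
\begin{equation*}
\mu_\varepsilon^{\text{\tiny PC-EH}}\le4.71<4.714.
\end{equation*}
\end{Theorem}

\section{Proof of the Main Result}\label{secProof}

\subsection{Randomizing the Frozen Bits}\label{secRandom}
As in~\cite{HY}, choose the maps $\lambda_i$ at random and give them to both terminals. Each value $\lambda_i(u^{i-1})$ is drawn from $p_{U_i|U^{i-1}}(\cdot|u^{i-1})$, independently of everything else. The encoder then produces $U^n$ with distribution
\begin{equation*}
r_{U^n}(u^n)=2^{-|\mathcal I|}\prod_{i\notin\mathcal I}p_{U_i|U^{i-1}}(u_i|u^{i-1}).
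\end{equation*}
By the chain rule, \eqref{ZH} and~\eqref{infoSet},
\begin{equation*}
\mathrm{KL}(p_{U^n}\|r_{U^n})=\sum_{i\in\mathcal I}\left(1-H_p(U_i|U^{i-1})\right)\le2n^{-3}.
\end{equation*}
Pinsker's inequality therefore gives
\begin{equation}
\|p_{U^n}-r_{U^n}\|\le n^{-3/2}. \label{TV}
\end{equation}

\subsection{Adding the Saving Phase}
The next theorem uses the same saving time as \cite[Th.~2]{FT} and implies that result.

\medskip
\begin{Theorem}\label{thmSave}
Suppose that $\E_{p_X}[X]=P>0$, and let $a\triangleq\max\{\E[E_1^2],e\}$. Let $n=2^k\ge4$ satisfy $n/\ln n\ge a/P^2$, and put $m\triangleq\lceil6\sqrt{an\ln n}/P\rceil$. Then some save-and-transmit $(m,(n,p_X,\mathcal I,\lambda_{\mathcal I^c}))$-EH polar code satisfies~\eqref{rate} and has error probability at most $2n^{-3/2}$.
\end{Theorem}
\begin{IEEEproof}
By Lemma~\ref{lemRate}, only the error probability needs to be bounded. Use the random maps of Section~\ref{secRandom}. Let $Y^n$ be the output that the channel would produce if $X^n=U^nG_n$ were sent unaltered, and define
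\begin{equation*}
\mathcal E_1\triangleq\bigcup_{i=1}^n\left\{\sum_{\ell=1}^iX_\ell>\sum_{\ell=1}^{m+i}E_\ell\right\},\qquad
\mathcal E_2\triangleq\bigcup_{i\in\mathcal I}\left\{\varphi_i(U^{i-1},Y^n)\ne U_i\right\}.
\end{equation*}
Outside $\mathcal E_1$ the codeword is sent unaltered, so we may take the received word to be $Y^n$. Outside $\mathcal E_1\cup\mathcal E_2$, induction on $i$ then gives $\hat U^n=U^n$. Both events are determined by $(U^n,Y^n,E^{m+n})$. Replacing $r_{U^n}$ by $p_{U^n}$, while keeping the conditional distribution of $(Y^n,E^{m+n})$ given $U^n$, we obtain from~\eqref{TV} that
\begin{equation}
\Pr\{\hat U^n\ne U^n\}\le n^{-3/2}+\Pr_p\{\mathcal E_1\}+\Pr_p\{\mathcal E_2\}. \label{split}
\end{equation}
The smaller of two posterior probabilities is at most their geometric mean, so
\begin{equation*}
\Pr_p\{\mathcal E_2\}\le\sum_{i\in\mathcal I}Z(U_i|U^{i-1},Y^n)\le n^{-3}.
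\end{equation*}

Under $p$, the $X_\ell$ are i.i.d.\ and independent of the energy arrivals. Hence
\begin{equation*}
M_i\triangleq\sum_{\ell=1}^i(X_\ell-P)+\sum_{\ell=1}^{m+i}(P-E_\ell)
\end{equation*}
is a martingale, and $\mathcal E_1=\{\max_{1\le i\le n}M_i>mP\}$. For $\theta\ge0$ and any random variable $R\ge0$ with $\E[R^2]\le a$, the bound $e^{-x}\le1-x+x^2/2$ for $x\ge0$ gives $\E[e^{\theta(\E[R]-R)}]\le e^{a\theta^2/2}$. Apply this to the $m+2n$ variables $E_\ell$ and $1-X_\ell$. The hypothesis on $n$ gives $m\le6n$, so $\E[e^{\theta M_n}]\le e^{4an\theta^2}$. Doob's maximal inequality with $\theta=mP/(8an)$ now yields
\begin{equation*}
\Pr_p\{\mathcal E_1\}\le e^{4an\theta^2-\theta mP}=e^{-(mP)^2/(16an)}\le n^{-2}.
\end{equation*}
The right side of~\eqref{split} is thus at most $2n^{-3/2}$. Some fixed choice of the maps $\lambda_i$ does at least as well as the average.
\end{IEEEproof}
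\medskip

\begin{IEEEproof}[Proof of Theorem~\ref{thmMain}]
Let $p_X$ attain the maximum in~\eqref{capacity}. If $P=0$, then $\mathcal I$ is empty, and the error probability and the gap to capacity are both $0$. If $P>0$, take the codes of Theorem~\ref{thmSave}. Their error probability is below $\varepsilon$ for large $n$, and their length $N=m+n$ satisfies $N/n\to1$. Since $m=O(\sqrt{n\ln n})$,
\begin{equation*}
\left|\mathrm C(q_{Y|X};P)-\frac{|\mathcal I|}{N}\right|\le\frac{t}{n^{1/\mu}}+\frac mn=O(N^{-1/\mu}).
\end{equation*}
Along these lengths, the quotient in Definition~\ref{defScaling} is at most $\mu+o(1)$, where $\mu=4.71$.
\end{IEEEproof}

\section{Concluding Remarks}\label{secConclusion}
Taking $m=0$ and omitting the event $\mathcal E_1$ proves the bound $4.71$ for every binary-input discrete memoryless channel without an energy constraint, symmetric or not. This recovers the auxiliary result of~\cite{FT}. We have made no attempt to keep the constant $t$ in~\eqref{rate} small. The constants in Appendix~\ref{appA} were chosen to keep the algebra short, and it would be interesting to determine the best exponent obtainable from a function of $Z$ and $T$.

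\appendices
\section{Proof of Lemma~\ref{lemContraction}}\label{appA}
The proof consists of three propositions. The first bounds $Z^-$ and $T^+$, the second turns these bounds into a constraint on $V^+/V$ and $V^-/V$, and the third optimizes under that constraint.

For $x,y\in[0,1]$, let
\begin{equation}
\phi(x,y)\triangleq\frac{xy}{x+y-xy}=\sum_{j\ge0}x(1-x)^j\,y(1-y)^j, \label{series}
\end{equation}
with $\phi(0,0)=0$. Let $(D_1,S_1)$ and $(D_2,S_2)$ belong to the two copies of $(U,Y)$. Given $(Y_1,Y_2)$, the bit $U_1\oplus U_2$ takes its two values with probabilities $(1\pm D_1D_2)/2$. By Bayes' rule, the corresponding values of $S$ for the plus transform are $S_1S_2/(1\pm D_1D_2)$. Since $1-D_1^2D_2^2=S_1^2+S_2^2-S_1^2S_2^2$, averaging gives
\begin{equation}
Z^+=Z^2,\qquad T^-=T^2,\qquad Z^-=\E\Big[\sqrt{S_1^2+S_2^2-S_1^2S_2^2}\Big],\qquad T^+=1-\E[\phi(S_1^2,S_2^2)]. \label{updates}
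\end{equation}
If $V=0$, then $S$ is almost surely $0$ or almost surely $1$, so $V^+=V^-=0$ and the lemma holds. We assume from now on that $V>0$.

\medskip
\begin{Proposition}\label{propCubic}
With $\Delta$ as in~\eqref{Delta},
\begin{equation*}
\frac{Z^-}{Z}\le\zeta\triangleq2-Z-\frac{5\Delta^3}{2Z^2},\qquad
\frac{T^+}{T}\le\tau\triangleq2-T-\frac{5\Delta^3}{2T^2}.
\end{equation*}
\end{Proposition}
\begin{IEEEproof}
For $x,y\in[0,1]$ with $w\triangleq x+y-xy>0$, we have
\begin{equation*}
\sqrt{x^2+y^2-x^2y^2}=\sqrt{w^2-2xy(1-w)}\le w-\frac{xy(1-w)}{w}=x+y-\phi(x,y).
\end{equation*}
The first and last expressions both vanish when $w=0$. Let $u\triangleq\Delta/Z\in[0,1)$. Jensen's inequality, for the distribution of $S$ reweighted by $S/Z$, gives $\E[S(1-S)^j]\ge Zu^j$. Hence, by \eqref{series} and~\eqref{updates},
\begin{equation*}
2Z-Z^-\ge\sum_{j\ge0}\left(\E[S(1-S)^j]\right)^2\ge Z^2\left(1+\frac{u^2}{1-u^2}\right)\ge Z^2\left(1+\frac52u^3\right),
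\end{equation*}
where the last step uses $u(1-u^2)\le2/\sqrt{27}<2/5$. This is the first bound.

For the second, let $\nu_j\triangleq\E[S^2(1-S^2)^j]$. Then $\nu_0=1-T$ and $\sum_{j\ge0}\nu_j\le1$, so $\sum_{j\ge1}\nu_j\le T$. By \eqref{series} and~\eqref{updates},
\begin{equation}
T^+=2T-T^2-\sum_{j\ge1}\nu_j^2. \label{Tplus}
\end{equation}
Let $b_j\triangleq4^{-j}\binom{2j}{j}$. The binomial series gives $x=\sum_{j\ge0}b_jx^2(1-x^2)^j$ on $[0,1]$, and therefore $\Delta=\sum_{j\ge1}b_j\nu_j$. By H\"older's inequality,
\begin{equation}
\Delta^3\le\Big(\sum_{j\ge1}b_j^3\Big)\Big(\sum_{j\ge1}\nu_j\Big)\Big(\sum_{j\ge1}\nu_j^2\Big). \label{Holder}
\end{equation}
Since $b_{j+1}/b_j=(2j+1)/(2j+2)$, we have for $j\ge1$
\begin{equation*}
(10j+6)b_j^3-(10j+16)b_{j+1}^3=\left(5+\frac{12j^2-2j-8}{(2j+2)^3}\right)b_j^3\ge5b_j^3.
\end{equation*}
Summing over $j\ge1$ gives $5\sum_{j\ge1}b_j^3\le16b_1^3=2$. Thus~\eqref{Holder} implies $\sum_{j\ge1}\nu_j^2\ge5\Delta^3/(2T)$, and the second bound follows from~\eqref{Tplus}.
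\end{IEEEproof}
\medskip

\begin{Proposition}\label{propHyperbola}
The ratios $\alpha\triangleq V^+/V$ and $\beta\triangleq V^-/V$ satisfy
\begin{equation}
\alpha+\beta+0.58\,\alpha\beta\le2. \label{hyperbola}
\end{equation}
\end{Proposition}
\begin{IEEEproof}
By~\eqref{updates} and Proposition~\ref{propCubic},
\begin{equation}
0\le\alpha\le Z\tau,\qquad0\le\beta\le T\zeta. \label{ratios}
\end{equation}
It therefore suffices to show that
\begin{equation*}
F\triangleq\frac{2-Z\tau-T\zeta}{V}-0.58\,\zeta\tau\ge0.
\end{equation*}
Put $u\triangleq\Delta/Z$, $v\triangleq\Delta/T$ and $s\triangleq(u+v)/2$, all of which lie in $[0,1]$. From $\Delta=Z+T-1$ we get
\begin{equation}
V-\Delta=(1-Z)(1-T)=V(1-u)(1-v). \label{uv}
\end{equation}
Expanding the two terms of $F$ gives
\begin{align}
\frac{2-Z\tau-T\zeta}{V}&=2(1-u)(1-v)+\frac52(u^3+v^3)=2-4s+20s^3+(2-15s)uv, \label{first}\\
\zeta\tau&=2-uv+\frac{(V-\Delta)^2}{V}-\frac{5\Delta^3}{2V^2}\left[Z^2(2-Z)+T^2(2-T)-\frac52\Delta^3\right]. \label{second}
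\end{align}
We bound the last two terms of~\eqref{second}. By~\eqref{uv} and the AM--GM inequality,
\begin{equation*}
\frac{(V-\Delta)^2}{V}=\sqrt{Z(1-Z)\,T(1-T)}\,\big((1-u)(1-v)\big)^{3/2}\le\frac{(1-s)^3}{4}.
\end{equation*}
Next, $x^2(2-x)-(5x-1)/4=(1-x)(x-\frac12)^2\ge0$ on $[0,1]$. Since $0\le\Delta\le1/4$, the bracket in~\eqref{second} is at least
\begin{equation*}
\frac34(Z+T)+\frac\Delta2-\frac52\Delta^3\ge\frac34(Z+T).
\end{equation*}
Using $\Delta^3(Z+T)/V^2=2suv$, we conclude that $\zeta\tau\le2-uv+\frac14(1-s)^3-\frac{15}{4}suv$. Together with~\eqref{first}, this gives
\begin{equation*}
F\ge0.84-4s+20s^3-0.145(1-s)^3+(2.58-12.825s)\,uv.
\end{equation*}
For fixed $s$, the right side is affine in $uv\in[0,s^2]$, so only the two endpoints need to be checked.
\begin{enumerate}
\item[(i)] At $uv=0$, it is at least $0.695-4s+20s^3$. This is positive because $20s^3+0.345+0.345\ge4s$ by AM--GM.
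\item[(ii)] At $uv=s^2$, it equals $0.695-3.565s+2.145s^2+7.32s^3$. This is positive because $2.145s^2+0.22\ge1.37s$ and $7.32s^3+0.235+0.235\ge2.2s$ by AM--GM.
\end{enumerate}
Hence $F\ge0$.
\end{IEEEproof}
\medskip

\begin{Proposition}\label{propPower}
If $\alpha,\beta\ge0$ satisfy~\eqref{hyperbola}, then $\alpha^{5/7}+\beta^{5/7}\le1.7261=2\rho$.
\end{Proposition}
\begin{IEEEproof}
If $\alpha\beta=0$, the sum is at most $2^{5/7}<1.65$. Otherwise $\alpha,\beta\in(0,2)$, and~\eqref{hyperbola} reads $(2/\alpha-1)(2/\beta-1)\ge2.16$. Let
\begin{equation*}
\kappa\triangleq\frac{(5/4)^7-1}{(5/4)^6-5/4}=\frac{61741}{42020},
\end{equation*}
so that $\kappa^2=2.1589\ldots<2.16$. Increasing $\beta$, we may assume that $(2/\alpha-1)(2/\beta-1)=\kappa^2$. After exchanging $\alpha$ and $\beta$ if necessary, we then have
\begin{equation*}
\alpha=\frac{2}{1+\kappa\xi^6},\qquad\beta=\frac{2}{1+\kappa\xi^{-6}}
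\end{equation*}
for some $\xi\ge1$. The derivative of $\alpha^{5/7}+\beta^{5/7}$ with respect to $\xi$ is $\frac{15}{7}\kappa\xi^{-7}\big(\beta^{12/7}-\xi^{12}\alpha^{12/7}\big)$. It has the sign of $\beta-\xi^7\alpha$, which is the sign of
\begin{equation*}
1-\kappa\xi+\kappa\xi^6-\xi^7.
\end{equation*}
By the choice of $\kappa$, this polynomial vanishes at $4/5$, $1$ and $5/4$. By Descartes' rule of signs, these roots are simple and there are no other positive roots. The polynomial is therefore positive on $(1,5/4)$ and negative on $(5/4,\infty)$, so the maximum is attained at $\xi=5/4$. There $\alpha<0.3028$ and $\beta<1.4439$, whence $\alpha^{5/7}<0.426$ and $\beta^{5/7}<1.3001$.
\end{IEEEproof}
\medskip

\begin{IEEEproof}[Proof of Lemma~\ref{lemContraction}]
Propositions~\ref{propHyperbola} and~\ref{propPower} give~\eqref{contraction}. By~\eqref{ratios}, $\alpha\le2Z$ and $\beta\le2T$. Since $\max\{Z,T\}\le1$ and $\min\{Z,T\}\le\sqrt V$, this gives~\eqref{crude}.
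\end{IEEEproof}

\section{Proof of Lemma~\ref{lemRate}}\label{appB}
For $n=2^k$, let $V_k$ be the value of $V(U_i|U^{i-1},Y^n)$ at an index $i$ drawn uniformly from $\{1,\ldots,n\}$. Since $G_{2n}=G_n\otimes G_2$, the transform of length $2n$ applies $G_n$ separately to the odd and the even inputs, and then applies $G_2$ to the two $i$th results for each $i$. Hence the pairs with indices $2i-1$ and $2i$ at length $2n$ are the minus and plus transforms of the pair with index $i$ at length $n$, up to a relabeling of the side information. Iterating~\eqref{contraction} gives
\begin{equation}
\E[V_k^{5/7}]\le\rho^k. \label{moment}
\end{equation}

We next pass to a small power. Since $\rho<2^{-1/\mu}=0.86315\ldots$, we can fix $\eta\in(0,1/2]$ with $2^{8\eta}\rho\le2^{-1/\mu}$. Every pair satisfies
\begin{equation}
\frac{(V^+)^\eta+(V^-)^\eta}{2}\le0.8\,V^\eta+10^{2/\eta}\,V^{5/7}. \label{smallPower}
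\end{equation}
Indeed, if $V\le10^{-2/\eta}$, then~\eqref{crude} bounds the left side by $2^{\eta-1}(1+V^{\eta/2})V^\eta\le0.8V^\eta$. Otherwise the last term exceeds $1$, while the left side is at most $1$. From \eqref{moment} and~\eqref{smallPower},
\begin{equation*}
\E[V_{k+1}^\eta]\le0.8\,\E[V_k^\eta]+10^{2/\eta}\rho^k.
\end{equation*}
As $0.8<\rho$, it follows that $\E[V_k^\eta]=O(\rho^k)$, with an absolute implied constant. By Markov's inequality,
\begin{equation}
\Pr\{V_k>n^{-8}\}=O\big((2^{8\eta}\rho)^k\big)=O(n^{-1/\mu}). \label{tail}
\end{equation}

Finally, we count the information indices. Put $\delta\triangleq n^{-4}$. If $ZT\le\delta^2$, then $Z\le\delta$ or $T\le\delta$, and in the latter case $Z\ge1-\delta$ by~\eqref{Delta}. Apply~\eqref{tail} once to the given channel and once to a channel with constant output. For all but $O(n^{1-1/\mu})$ indices $i$, both $Z(U_i|U^{i-1},Y^n)$ and $Z(U_i|U^{i-1})$ then lie in $[0,\delta]\cup[1-\delta,1]$. Call these indices \emph{polarized}, and for every $i$ let
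\begin{equation*}
d_i\triangleq H(U_i|U^{i-1})-H(U_i|U^{i-1},Y^n)\in[0,1].
\end{equation*}
If $i\in\mathcal I$, then $d_i\ge(1-\delta)^2-\delta\ge1-3\delta$ by~\eqref{ZH}. If $i\notin\mathcal I$ is polarized, then $Z(U_i|U^{i-1})\le\delta$ or $Z(U_i|U^{i-1},Y^n)\ge1-\delta$, and in either case $d_i\le2\delta$ by~\eqref{ZH}. The chain rule gives $\sum_id_i=I(U^n;Y^n)=nI(X;Y)$. Therefore
\begin{equation*}
\big||\mathcal I|-nI(X;Y)\big|\le3n\delta+O(n^{1-1/\mu}),
\end{equation*}
which proves~\eqref{rate}. \hfill$\blacksquare$

\end{document}
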